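\documentclass[11pt,a4paper]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dminus}{\mathbin{\dot{-}}}

\title{The metric theory of unitary groups detects powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Alekseev--Thom
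and Ando--Goldbring that matrix algebras and unitary groups have
continuum many limit theories. A cubic equation makes the Pauli group
definable in \(U(8^k)\). An approximately irreducible approximate
representation of a finite \(2\)-group can exist only in dimensions
close to a power of two. Together these facts give an explicit sentence
about metric groups that vanishes in \(U(8^k)\) and is at least
\(1/600\) in \(U(3\cdot2^k)\).
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Let \(M_n=M_n(\C)\) carry its normalized trace \(\tau\) and the norm
\(\|x\|_2=\tau(x^*x)^{1/2}\), and give \(U(n)\) the bi-invariant metric
\(d(u,v)=\|u-v\|_2\). A sentence of continuous logic, about tracial
algebras or about metric groups, determines a bounded real sequence
indexed by \(n\). By \L{}o\'s' theorem
\cite[Theorem~5.4]{BBHU}, its value in the ultraproduct along an
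ultrafilter \(\U\) is the \(\U\)-limit of that sequence.
Question~6.6 of Farah, Hart and Sherman \cite{FHS2} is whether these
sequences always converge in the case of matrix algebras. It was
recently settled by Alekseev and Thom \cite{AT26} and, independently,
by Ando and Goldbring \cite{AG}. We give an elementary proof of their
result, as formulated in \cite{AT26}.

\begin{maintheorem}\label{thm:main}
The sequence \((M_n,\tau)\) has \(2^{\aleph_0}\) tracial ultraproducts
with pairwise different complete theories. The sequence \((U(n),d)\)
has \(2^{\aleph_0}\) metric ultraproducts with pairwise different
complete theories in the language of metric groups. In particular,
neither \(\Th(M_n,\tau)\) nor \(\Th(U(n),d)\) converges as
\(n\to\infty\).
\end{maintheorem}

One oscillating sentence is enough for this. The value of a sentence
changes little from \(n\) to \(n+1\), so its limit points fill an
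interval. If the sentence mentions only the group structure and the
metric, it also serves for both halves of the theorem. We construct
such a sentence explicitly.

\begin{maintheorem}\label{thm:sentence}
There is a nonnegative sentence \(\sigma\) in the language of metric
groups with the following properties.
\begin{enumerate}
\item \(\sigma^{U(8^k)}=0\) for all \(k\geq1\).
\item If \(\sigma^{U(n)}<\eps\leq1/600\), then
\(|2^l/n-1|\leq162\,\eps\) for some integer \(l\geq0\).
\end{enumerate}
In particular, \(\sigma^{U(3\cdot2^k)}\geq1/600\) for all \(k\geq0\).
\end{maintheorem}

The sentence says that, for some choice of parameters, a certain formula
defines a uniformly discrete irreducible subgroup in which \(g^4=1\).
Such a subgroup is a finite \(2\)-group, so the dimension is a power of
two. Part~(2) is a stable version of this remark. For part~(1) we use
the real Pauli group \(\Pi_k\subseteq U(2^k)\), which consists of the
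matrices \(\pm g_1\otimes\dots\otimes g_k\) with
\[
 g_i\in\{1,X,Z,XZ\},\qquad
 X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]

\begin{maintheorem}\label{thm:pauli}
There is a formula \(\psi(x;\mathbf z)\) in the language of metric
groups, where \(\mathbf z\) is a tuple of eight variables, such that for
every \(k\geq1\) some \(\mathbf z\in U(8^k)^8\) satisfies
\[
 \psi(x;\mathbf z)=\dist(x,\Pi_{3k})\qquad(x\in U(8^k)).
\]
\end{maintheorem}

The reason is that, for a suitable unitary \(v\), the elements of
\(\Pi_k\) are exactly the unitary solutions \(a\) of
\begin{equation}\label{eq:cubic}
 v(a\otimes1\otimes1)v^*=a\otimes a\otimes a,
\end{equation}
and approximate solutions are close to exact ones. Apart from
\L{}o\'s' theorem, the whole proof uses only linear algebra and
textbook representation theory.

The two earlier proofs proceed through structure theorems for
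subalgebras of matrix ultraproducts. Alekseev and Thom \cite{AT26}
recognize the diagonal subalgebra by means of the internality theorem
of \cite{ALT} and a stability theorem for abelian groups. They then
invoke their nonconvergence theorem for symmetric groups \cite{AT24}.
Ando and Goldbring \cite{AG} use two definable groups. The first, built
from affine groups over finite fields, recovers a decomposition of the
algebra as a tensor square. The second is defined inside one tensor
factor by the equation \(V(a\otimes1)V^*=a\otimes a\) of a
multiplicative unitary, and its having exponent two restricts the
dimension. Both papers reach unitary groups by reconstructing the
algebra from the group. Both also prove more than
Theorem~\ref{thm:main}: for example, isomorphisms preserve internal
subalgebras \cite{AT26}, and every matrix ultraproduct has trivial
first-order fundamental group \cite{AG}. We do not reprove those results.

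Our argument is closest to \cite{AG}. From that paper we take the idea
of detecting powers of two by a \(2\)-group defined through a tensor
equation, and from \cite{AT26} the description of a tensor factor as the
commutant of a quantum expander. The new step is to replace the square
by the cube in \eqref{eq:cubic}. The group of solutions then becomes
irreducible, and an irreducible group constrains the dimension by
itself. Consequently \(\sigma\) does not have to certify that its
parameters come from a tensor decomposition, and no subalgebra has to
be recognized. The lemmas adapt known techniques, which we credit where
they occur.

\medskip

Section~\ref{sec:pauli} constructs the formula of
Theorem~\ref{thm:pauli}. Section~\ref{sec:dimension} writes down
\(\sigma\) and proves Theorem~\ref{thm:sentence}, and
Section~\ref{sec:continuum} deduces Theorem~\ref{thm:main}.

\section{Defining the Pauli group}\label{sec:pauli}

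Formulas of the language of metric groups are built from distances
between group words by continuous connectives, \(\inf\) and \(\sup\).
They take bounded real values. We write
\(\alpha\dminus\beta=\max\{\alpha-\beta,0\}\), \([x,y]=xy-yx\) and
\(\langle x,y\rangle=\tau(y^*x)\), so that
\(d(u,v)^2=2-2\re\langle u,v\rangle\) for unitaries \(u,v\).

Two elementary estimates will be used repeatedly. If \(x\in M_n\) is a
contraction and \(x=u|x|\) with \(u\) unitary, then
\(0\leq1-|x|\leq1-|x|^2\leq1\) gives
\begin{equation}\label{eq:polar}
 \|x-u\|_2^2\leq\|1-x^*x\|_2^2\leq1-\|x\|_2^2.
\end{equation}
If \(K\subseteq U(n)\) is a compact irreducible subgroup and
\(x\in M_n\), Schur's lemma shows that the Haar average of \(gxg^*\)
over \(K\) is \(\tau(x)1\). The average of \(\|[x,g]\|_2^2\) is thus
\(2\|x-\tau(x)1\|_2^2\), and hence
\begin{equation}\label{eq:irreducible}
 \|x-\tau(x)1\|_2\leq\max_{g\in K}\|[x,g]\|_2\leq2\|x-\tau(x)1\|_2.
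\end{equation}

In the rest of this section, \(k\geq1\) and \(q=2^k\).

\subsection{The cubic equation}

Each \(g\in\Pi_k\) satisfies \(g^2=\pm1\), and \(\tau(g)=0\) unless
\(g=\pm1\). Distinct elements of \(\Pi_k\) therefore have distance at
least \(\sqrt2\). Choosing one element from each of the \(4^k\) pairs
\(\{g,-g\}\) gives an orthonormal basis \(\mathcal B\) of \(M_q\). In
particular, \(\Pi_k\) is irreducible.

The calculation below is a matrix form of the Fourier analysis of the
linearity test \cite{BCHKS}; compare \cite{MO}. A unitary on three
copies of the same kind as \(v\) is used for stabilizer testing by Bu,
Gu and Jaffe \cite{BGJ}.

\begin{lemma}\label{lem:cubic}
There is \(v\in U(q^3)\) such that \eqref{eq:cubic} holds for every
\(a\in\Pi_k\), and
\[
 \dist(a,\Pi_k)\leq
 d\bigl(v(a\otimes1\otimes1)v^*,\,a\otimes a\otimes a\bigr)
 \qquad(a\in U(q)).
\]
\end{lemma}

\begin{proof}
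On \(\Pi_k\) the trace takes only the values \(0,\pm1\), so
\(\tau(g)^3=\tau(g)\). The representations
\(g\mapsto g\otimes1\otimes1\) and \(g\mapsto g\otimes g\otimes g\)
thus have the same character, and we let \(v\) be a unitary
equivalence from the first to the second.

Expand \(a\in U(q)\) as \(a=\sum_{g\in\mathcal B}\alpha_gg\), where
\(\sum_g|\alpha_g|^2=1\), and put \(m=\max_g|\re\alpha_g|\leq1\).
Then \(\dist(a,\Pi_k)^2=2-2m\). Since
\(v(a\otimes1\otimes1)v^*=\sum_g\alpha_g\,g\otimes g\otimes g\) and
\(\re(\alpha_g^2)\leq(\re\alpha_g)^2\leq m\), we have
\[
 \re\bigl\langle a\otimes a\otimes a,\,v(a\otimes1\otimes1)v^*\bigr\rangle
 =\re\sum_g\overline{\alpha_g}\,\alpha_g^3
 =\sum_g|\alpha_g|^2\re(\alpha_g^2)\leq m.
\]
The squared distance between these two unitaries is therefore at least
\(2-2m\).
\end{proof}

\subsection{A quantum expander}

We also have to express that a unitary lies in the first tensor factor.
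Any quantum expander in dimension \(q^2\) would do; see
\cite{GE,ABHHT} for related constructions. To keep the proof complete,
we obtain one from the ping-pong argument for relative property~(T)
over polynomial rings, as in \cite{Shalom}.

\begin{lemma}\label{lem:expander}
There are \(b_1,\dots,b_6\in1\otimes U(q^2)\subseteq U(q^3)\) such that
\[
 \dist(u,U(q)\otimes1)\leq54\max_j\|[u,b_j]\|_2\qquad(u\in U(q^3)).
\]
\end{lemma}

\begin{proof}
Let \(R=\F_2[t]/(t^k)\). We regard its elements as polynomials of degree
less than \(k\), with \(\deg0=-\infty\), and write \(\ell(f)\) for the
coefficient of \(t^{k-1}\) in \(f\). Identify \(\C^{q^2}\) with
\(\ell^2(R^2)\). On this factor, let \(b_1,b_2,b_3\) be the permutation
matrices of the additive bijections
\[
 \gamma_1(f,g)=(f+tg,g),\qquad\gamma_2(f,g)=(f,g+tf),\qquad
 \gamma_3(f,g)=(f+g,g).
\]
Let \(b_4,b_5\) be diagonal, with entries \((-1)^{\ell(f)}\) and
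\((-1)^{\ell(g)}\) at \((f,g)\). Let \(b_6\) be a unitary whose entries
all have modulus \(1/q\), such as the Fourier matrix.

View \(x\in M_{q^3}\) as a matrix \((x_{w,w'})_{w,w'\in R^2}\) over
\(M_q\). For \(Y\subseteq R^2\), let \(x_Y\) be obtained by replacing
the entries with \(w-w'\notin Y\) by zero. The map \(x\mapsto x_Y\) is
an orthogonal projection. Fix \(u\in U(q^3)\), and put
\[
 \eta=\max_j\|[u,b_j]\|_2,\qquad\mu(Y)=\|u_Y\|_2^2,\qquad
 r=\|u-u_{\{0\}}\|_2.
\]
Then \(\mu\) is a measure on \(R^2\) with
\(\mu(R^2\setminus\{0\})=r^2\).

We first bound \(r\). For \(j\leq3\), the identity
\(b_ju_Yb_j^*=(b_jub_j^*)_{\gamma_jY}\) gives
\(\|u_Y\|_2\leq\|u_{\gamma_jY}\|_2+\eta\). If \(0\notin Y\), both norms
are at most \(r\), so
\[
 \mu(Y)\leq\mu(\gamma_jY)+2r\eta.
\]
Next, \(u-b_4ub_4^*=2u_{\{\ell(f)=1\}}\), whence
\(\mu(\{\ell(f)=1\})\leq r\eta/2\), and likewise for \(b_5\). The set
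\(L\) of pairs with a coordinate of degree \(k-1\) thus has
\(\mu(L)\leq r\eta\). Divide the nonzero pairs \((f,g)\) into sets
\(A,B,C\), according as \(\deg f>\deg g\), \(\deg f=\deg g\) or
\(\deg f<\deg g\). Comparing degrees, we see that
\[
 \gamma_1((B\cup C)\setminus L)\subseteq A,\qquad
 \gamma_2((A\cup B)\setminus L)\subseteq C,\qquad
 \gamma_3(C)\subseteq B.
\]
Consequently
\[
 \mu(B)+\mu(C)\leq\mu(A)+3r\eta,\qquad
 \mu(A)+\mu(B)\leq\mu(C)+3r\eta,\qquad
 \mu(C)\leq\mu(B)+2r\eta.
\]
Adding the first two inequalities gives \(\mu(B)\leq3r\eta\). The third
then gives \(\mu(C)\leq5r\eta\), and the second gives
\(\mu(A)+\mu(B)\leq8r\eta\). Hence \(r^2\leq13r\eta\), that is,
\(r\leq13\eta\).

Now let \(c=q^{-2}\sum_wu_{w,w}\). This is a contraction in \(M_q\), and
\(c\otimes1\) is the orthogonal projection of \(u\) onto
\(M_q\otimes1\). By the choice of \(b_6\), we have
\((b_6u_{\{0\}}b_6^*)_{\{0\}}=c\otimes1\). Therefore
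\[
 \|u-c\otimes1\|_2\leq r+\|(u-b_6u_{\{0\}}b_6^*)_{\{0\}}\|_2
 \leq r+\eta+r\leq27\eta.
\]
Finally, \eqref{eq:polar} provides \(a\in U(q)\) with
\(\|a-c\|_2^2\leq1-\|c\|_2^2=\|u-c\otimes1\|_2^2\), and so
\(d(u,a\otimes1)\leq54\eta\).
\end{proof}

\subsection{The distance formula}

The cyclic shift of the three tensor factors turns \eqref{eq:cubic}
into an equation between group words. It also lets us pass from
\(\Pi_k\) to \(\Pi_{3k}\).

\begin{proof}[Proof of Theorem~\ref{thm:pauli}]
For \(\mathbf z=(s,v,b_1,\dots,b_6)\), define
\begin{align*}
 \varphi(u;\mathbf z)&=d\bigl(vuv^{-1},(us)^3\bigr)
        +270\max_jd(ub_j,b_ju),\\
 \psi(x;\mathbf z)&=\inf_{u_1,u_2,u_3}\Bigl(d(x,u_1su_2su_3s)
        +\sum_{i=1}^3\varphi(u_i;\mathbf z)\Bigr).
\end{align*}
In \(U(q^3)\), take \(v\) and the \(b_j\) from
Lemmas~\ref{lem:cubic} and~\ref{lem:expander}, and let
\(s(\xi_1\otimes\xi_2\otimes\xi_3)=\xi_3\otimes\xi_1\otimes\xi_2\).
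Write \(\hat a=a\otimes1\otimes1\) for \(a\in U(q)\). Since \(s^3=1\),
\begin{equation}\label{eq:shift}
 \hat a_1s\,\hat a_2s\,\hat a_3s=a_1\otimes a_2\otimes a_3.
\end{equation}
It follows that \(\varphi\) vanishes on \(K=\{\hat g:g\in\Pi_k\}\).
Given any \(u\in U(q^3)\), let \(\hat a\) be a nearest point of
\(U(q)\otimes1\). Lemma~\ref{lem:cubic}, bi-invariance of \(d\) and
Lemma~\ref{lem:expander} give, in turn,
\[
 \dist(u,K)\leq d(u,\hat a)+d\bigl(v\hat av^{-1},(\hat as)^3\bigr)
 \leq5d(u,\hat a)+d\bigl(vuv^{-1},(us)^3\bigr)
 \leq\varphi(u;\mathbf z).
\]
By \eqref{eq:shift}, \(KsKsKs=\Pi_{3k}\). Restricting the infimum to
\(u_i\in K\) shows that \(\psi(x;\mathbf z)\leq\dist(x,\Pi_{3k})\).
Conversely, moving each \(u_i\) to a nearest point of \(K\) moves
\(u_1su_2su_3s\) by at most \(\sum_i\varphi(u_i;\mathbf z)\), which
gives the opposite inequality.
\end{proof}

\section{Recovering the dimension}\label{sec:dimension}

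We now work in an arbitrary dimension \(n\), with no tensor
decomposition. A small value of \(\sigma\) will yield an approximate
representation of a finite \(2\)-group, so we first determine the
possible dimensions of such representations.

\subsection{Approximately irreducible representations}

The next lemma is a variant of the stability theorem of Gowers and
Hatami \cite{GH}. We prove it directly, by the dilation method of
De Chiffre, Ozawa and Thom \cite{DOT}.

\begin{lemma}\label{lem:dimension}
Let \(G\) be a finite group and \(0<\delta\leq1/100\). Suppose that
\(f\colon G\to U(n)\) satisfies
\begin{alignat}{2}
 \|f(gh)-f(g)f(h)\|_2&\leq\delta&\qquad&(g,h\in G),\label{eq:hom}\\
 \|u-\tau(u)1\|_2&\leq2\max_{g\in G}\|[u,f(g)]\|_2+3\delta
        &&(u\in U(n)).\label{eq:almost-irreducible}
\end{alignat}
Then \(G\) has an irreducible representation whose dimension \(m\)
satisfies \(|m/n-1|\leq27\delta\).
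\end{lemma}

\begin{proof}
Let \(H\) be the Hilbert space of functions \(G\to\C^n\), with respect
to the uniform probability measure on \(G\), and let \(\rho\) be the
representation \((\rho(h)F)(g)=F(gh)\) on \(H\). For operators between
the spaces \(\C^n\) and \(H\), we use the norm
\(\|Y\|_2^2=n^{-1}\Tr(Y^*Y)\). The formula \((J\xi)(g)=f(g)\xi\)
defines an isometry \(J\colon\C^n\to H\), and \eqref{eq:hom} gives
\begin{equation}\label{eq:intertwine}
 \|\rho(h)J-Jf(h)\|_2\leq\delta\qquad(h\in G).
\end{equation}
Put \(P=JJ^*\) and \(T=|G|^{-1}\sum_h\rho(h)P\rho(h)^*\). Then
\(0\leq T\leq1\), and \(T\) commutes with \(\rho(G)\). Since
\(P=(Jf(h))(Jf(h))^*\), \eqref{eq:intertwine} implies
\(\|P-T\|_2\leq2\delta\).

Split the eigenspaces of \(T\) into orthogonal irreducible
subrepresentations. This gives \(T=\sum_i\lambda_iQ_i\), where the
projections \(Q_i\) commute with \(\rho(G)\), sum to \(1\), and have
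irreducible ranges, of dimensions \(m_i\). The numbers
\[
 p_i=n^{-1}\Tr(Q_iP)=n^{-1}\Tr(Q_iT)=\lambda_im_i/n
\]
are nonnegative and sum to \(1\). Both \(\Tr(PT)\) and \(\Tr(T^2)\)
equal \(n\sum_ip_i\lambda_i\), so
\begin{equation}\label{eq:eigenvalues}
 \sum_ip_i(1-\lambda_i)=\|P-T\|_2^2\leq4\delta^2.
\end{equation}

We claim that \(p=\max_ip_i\) is close to \(1\). Choose signs
\(e_i=\pm1\) successively, each opposite to the sign of the preceding
partial sum, so that \(|\sum_ie_ip_i|\leq p\). The self-adjoint unitary
\(W=\sum_ie_iQ_i\) commutes with \(\rho(G)\) and with \(T\). Its
compression \(x=J^*WJ\) is a self-adjoint contraction with
\(\tau(x)=\sum_ie_ip_i\). Applying \eqref{eq:intertwine} to
\[
 x=(\rho(h)J)^*W(\rho(h)J),\qquad f(h)^*xf(h)=(Jf(h))^*W(Jf(h)),
\]
we get \(\|[x,f(h)]\|_2\leq2\delta\) for all \(h\). Moreover,
\[
 \|1-x^2\|_2=\|J^*(P-WPW)J\|_2\leq2\|P-T\|_2\leq4\delta.
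\]
By \eqref{eq:polar}, there is \(u\in U(n)\) with
\(\|x-u\|_2\leq4\delta\). Then \(\|[u,f(h)]\|_2\leq10\delta\) for all
\(h\), and \eqref{eq:almost-irreducible} gives
\(\|u-\tau(u)1\|_2\leq23\delta\). Since \(\|u\|_2=1\), it follows that
\[
 p\geq|\tau(x)|\geq|\tau(u)|-4\delta\geq1-27\delta.
\]

Take \(i\) with \(p_i=p\). As \(p\geq1/2\), \eqref{eq:eigenvalues}
shows that \(1-\lambda_i\leq8\delta^2\leq\delta\). Thus
\(m_i/n=p/\lambda_i\) lies between \(1-27\delta\) and
\((1-\delta)^{-1}\leq1+2\delta\).
\end{proof}

\subsection{The sentence}

Abbreviate \(\psi(x;\mathbf z)\) to \(\psi(x)\). The following four
formulas express closure under multiplication, uniform discreteness,
the law \(g^4=1\), and irreducibility:
\begin{align*}
 \alpha_1&=\inf_w\max\bigl\{\psi(w),\
        d(xy,w)\dminus(\psi(x)+\psi(y))\bigr\},\\
 \alpha_2&=\min\{d(x,y),\,1\dminus d(x,y)\}\dminus(\psi(x)+\psi(y)),\\
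 \alpha_3&=d(x^4,1)\dminus4\psi(x),\\
 \alpha_4&=\inf_w\max\bigl\{\psi(w),\
        d(xy,yx)\dminus2d(xw,wx)\bigr\}.
\end{align*}
We set
\[
 \sigma=\inf_{\mathbf z}\,\sup_{x,y}\,
        \max\{\alpha_1,\alpha_2,\alpha_3,\alpha_4\}.
\]
In the proof of part~(2), a finite group is obtained by rounding
products. This is the cluster argument used for permutations in
\cite[Lemma~4.2]{KT} and \cite[Section~3]{AT24}.

\begin{proof}[Proof of Theorem~\ref{thm:sentence}]
For (1), take \(\mathbf z\) from Theorem~\ref{thm:pauli}. Given
\(x,y\in U(8^k)\), choose \(g,h\in\Pi_{3k}\) with \(d(x,g)=\psi(x)\)
and \(d(y,h)=\psi(y)\). The choice \(w=gh\) shows that \(\alpha_1=0\).
We have \(\alpha_2=0\) because either \(g=h\) or \(d(g,h)\geq1\), and
\(\alpha_3=0\) because \(g^4=1\). Finally, \eqref{eq:irreducible} gives
\[
 \|[x,y]\|_2\leq2\|x-\tau(x)1\|_2\leq2\max_{w\in\Pi_{3k}}\|[x,w]\|_2,
\]
so \(\alpha_4=0\).

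For (2), choose \(\mathbf z\in U(n)^8\) such that all four formulas are
less than \(\eps\) for all \(x,y\). The set
\(S=\{x\in U(n):\psi(x)<\eps\}\) then has the following properties.
\begin{enumerate}
\item[(a)] For \(x,y\in S\), there is \(w\in S\) with
\(d(xy,w)<3\eps\).
\item[(b)] For \(x,y\in S\), either \(d(x,y)<3\eps\) or
\(d(x,y)>1-3\eps\).
\item[(c)] For \(x\in S\), we have \(d(x^4,1)<5\eps\).
\item[(d)] For \(x,y\in U(n)\), there is \(w\in S\) with
\(\|[x,y]\|_2<2\|[x,w]\|_2+\eps\).
\end{enumerate}
By (d), \(S\) is nonempty. Let \(G\subseteq S\) be maximal among the
subsets whose points have mutual distances at least \(3\eps\). It is
finite because \(U(n)\) is compact, and every point of \(S\) is within
\(3\eps\) of \(G\). By (b), distinct points of \(G\) have distance
greater than \(1/2\).

Put \(\delta=6\eps\leq1/100\). For \(g,h\in G\), property (a) provides
\(g*h\in G\) with \(d(g*h,gh)\leq\delta\). Both \((g*h)*h'\) and
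\(g*(h*h')\) are within \(2\delta\) of \(ghh'\), so they coincide. If
\(g*h=g*h'\) or \(h*g=h'*g\), then \(d(h,h')\leq2\delta\), so \(h=h'\).
Thus \((G,*)\) is a finite nonempty cancellative semigroup, and hence a
group. By (c), every fourth power in \((G,*)\) is within
\(3\delta+5\eps\leq4\delta\) of the identity matrix. All fourth powers
therefore coincide, and so they equal the neutral element of \((G,*)\).
It follows that \(|G|\) is a power of two.

The inclusion \(f\colon G\to U(n)\) satisfies \eqref{eq:hom} by
construction. For \(u\in U(n)\), we apply \eqref{eq:irreducible} with
\(K=U(n)\), use (d), and replace \(w\) by a point of \(G\) within
\(3\eps\) of it. This gives
\[
 \|u-\tau(u)1\|_2\leq\max_{y\in U(n)}\|[u,y]\|_2
 \leq2\max_{g\in G}\|[u,g]\|_2+13\eps,
\]
which implies \eqref{eq:almost-irreducible}. By
Lemma~\ref{lem:dimension}, \(G\) has an irreducible representation of
dimension \(m\) with \(|m/n-1|\leq162\,\eps\). The dimension of an
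irreducible representation divides the group order, so \(m\) is a power
of two. This proves (2).

If \(n=3\cdot2^k\), then \(|2^l/n-1|\geq1/3>162/600\) for every \(l\).
The last assertion follows by taking \(\eps=1/600\).
\end{proof}

\section{Continuum many theories}\label{sec:continuum}

It remains to obtain intermediate values of \(\sigma\) and to read
\(\sigma\) in matrix algebras. For the first point we compare
consecutive dimensions by the usual corner embedding, which is also
used in \cite[Section~5]{Lupini}.

\begin{lemma}\label{lem:slow}
Every sentence \(\theta\) in the language of metric groups satisfies
\(\theta^{U(n+1)}-\theta^{U(n)}\to0\).
\end{lemma}

\begin{proof}
The homomorphism \(\iota\colon U(n)\to U(n+1)\), \(u\mapsto u\oplus1\),
multiplies distances by \(\sqrt{n/(n+1)}\). Its image is the stabilizer
of the last basis vector \(e\). Given \(w\in U(n+1)\), choose a unitary
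\(r\) that sends \(we\) to \(e\) and fixes \(\{e,we\}^\perp\) pointwise.
Then \(rw\) lies in the image of \(\iota\), and
\(d(rw,w)=\|r-1\|_2\leq\sqrt{8/(n+1)}\), since \(r-1\) has rank at most
two.

It follows by induction on formulas \(\theta(\mathbf u)\) that
\(\theta^{U(n+1)}(\iota\mathbf u)-\theta^{U(n)}(\mathbf u)\to0\)
uniformly in \(\mathbf u\). The distortion estimate handles atomic
formulas, and uniform continuity handles connectives. For quantifiers
we use the density estimate, together with the fact that each formula
has a modulus of uniform continuity independent of \(n\).
\end{proof}

\begin{lemma}\label{lem:translation}
There is a sentence \(\widetilde\sigma\) in the language of tracial
algebras such that \(\widetilde\sigma^{M_n}=\sigma^{U(n)}\) for all
\(n\).
\end{lemma}

\begin{proof}
Read inverses as adjoints and \(d(x,y)\) as \(\|x-y\|_2\). The atomic
formulas then make sense on contractions and are Lipschitz for
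\(\|\cdot\|_2\). The connectives in \(\sigma\) are Lipschitz as well. If
\(F\) is \(L\)-Lipschitz on the operator-norm unit ball of \(M_n\), then
\eqref{eq:polar} gives
\begin{align*}
 \inf_{u\in U(n)}F(u)&=\inf_{\|x\|\leq1}\bigl(F(x)+L\|1-x^*x\|_2\bigr),\\
 \sup_{u\in U(n)}F(u)&=\sup_{\|x\|\leq1}\bigl(F(x)-L\|1-x^*x\|_2\bigr).
\end{align*}
Use these identities to replace the quantifiers of \(\sigma\), starting
with the innermost ones. Each step preserves the values at unitary
arguments and produces a formula whose Lipschitz constant is
independent of \(n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:sentence}, the sequence \(\sigma^{U(n)}\) is zero
infinitely often and at least \(1/600\) infinitely often. In particular,
neither \(\sigma^{U(n)}\) nor \(\widetilde\sigma^{M_n}\) converges. By
Lemma~\ref{lem:slow}, the increments of this sequence tend to zero, so
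every \(c\in[0,1/600]\) is the limit of a subsequence. Let \(\U_c\) be a
nonprincipal ultrafilter containing the index set of such a
subsequence. \L{}o\'s' theorem and Lemma~\ref{lem:translation} give
\[
 \sigma^{\prod_{\U_c}(U(n),d)}
 =\widetilde\sigma^{\prod_{\U_c}(M_n,\tau)}=c.
\]
As \(c\) ranges over \([0,1/600]\), we obtain \(2^{\aleph_0}\) different
theories in each of the two languages.
\end{proof}

\subsection*{AI assistance}
The argument and the text of this note were produced by a large
language model.

\end{document}
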